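\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Pcal}{\mathscr P}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\BiRic}{\operatorname{BiRic}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dK}{\delta_{\rm K}}
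\newcommand{\eps}{\varepsilon}

\title[The Bernstein theorem under Simons stability]{A Short Proof of the Bernstein Theorem for Simons Stable Special Lagrangian Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Caiyan Li's Bernstein theorem for
complete $\delta$-Simons stable special Lagrangian immersions in $\C^n$,
$n\ge3$, in its full range of coefficients. The proof takes no limits of
currents or varifolds and uses no tangent cones or dimension reduction.
For $n\ge5$ it consists of integrations by parts against powers of the
Green function, and it requires only $\delta\ge(n-2)/2$, in place of a
coefficient of order $n^3$.
\end{abstract}

\maketitle

\section{Introduction}

Following Harvey--Lawson \cite{HL}, we call an oriented Lagrangian
immersion $F:M^n\to\C^n$ special Lagrangian if
$\operatorname{Re}(e^{-i\theta}dz_1\wedge\cdots\wedge dz_n)$ pulls back to
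its volume form for some constant $\theta$. Such an immersion is minimal.
We write $g$, $\mu$ and $A$ for its metric, volume measure and second
fundamental form, and say that $F$ is flat if $A\equiv0$.

For stable minimal hypersurfaces of low dimension, Schoen--Simon--Yau
\cite{SSY} deduced flatness from Euclidean volume growth and the identity
of Simons \cite{Simons}. Bellettini \cite{Bellettini} extended their result
by De Giorgi iteration. Two of the methods that remove the growth
assumption are relevant here. Chodosh--Li \cite{CLaniso} and
Chodosh--Li--Minter--Stryker \cite{CLMS} bounded the volume by means of
$\mu$-bubbles in a conformal metric. Chodosh--Li \cite{CLacta},
Cabr\'e--Catino--Mari--Mastrolia--Roncoroni \cite{CCMMR} and
Hong--Li--Wang \cite{HLW7} worked with the Green function; the last of
these papers settles the problem in $\R^7$.

For special Lagrangian immersions, Caiyan Li \cite{Li} introduced the
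potential
\[
\Pcal\coloneqq\frac{|\Ric_g|^2+|\Rm_g|^2}{|A|^2}\quad\text{on }\{A\ne0\},
\qquad \Pcal\coloneqq0\quad\text{on }\{A=0\},
\]
and the following condition.

\begin{definition}
For $\delta>0$, we say that $F$ is \emph{$\delta$-Simons stable} if
\begin{equation}\label{eq:stability}
\delta\int_M\Pcal\phi^2\le\int_M|\nabla\phi|^2
\qquad\forall\,\phi\in\operatorname{Lip}_c(M).
\end{equation}
\end{definition}

In this paper, we prove the following theorem.

\begin{theorem}\label{thm:main}
Let $F:M^n\to\C^n$ be a $\delta$-Simons stable special Lagrangian
immersion, with $M$ complete, connected and without boundary. Then $F$ is
flat in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $n=3$ and $\delta\ge(5+3\sqrt5)/40$, or $n=4$ and $\delta\ge7/12$;
\item $n=3$, $\delta>1/4$, and the compactly supported cohomology
$H^1_c(M;\R)$ has finite dimension;
\item $n\ge5$ and $\delta\ge(n-2)/2$.
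\end{enumerate}
\end{theorem}

Li's Bernstein theorem \cite[Theorem~1.2]{Li} consists of (i), (ii), the
cases $\delta\ge3/2$, $7/2$, $10$ for $n=5,6,7$ respectively, and the case
$\delta>D_n$ for all $n\ge3$, where $D_n$ is a constant of order $n^3$. We
check in Appendix~\ref{app} that $D_n\ge n/2$. Hence
Theorem~\ref{thm:main} contains Li's theorem, and improves it for every
$n\ge6$. We do not treat the compactness and finite index theorems of
\cite{Li}.

The proof in \cite{Li}, the only earlier one known to us, has two parts.
The first establishes Euclidean volume growth, by $\mu$-bubbles for
$n\le7$ and by an explicit local curvature estimate for $\delta>D_n$. The
second passes from volume growth to flatness. It goes through the rigidity
of stable cones, a regularity theorem near unions of planes, dimension
reduction, a bound for the total curvature, and decay estimates on the
ends.

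For $n\ge5$, we need neither part. We show directly that
$|A|\,|\nabla\log G|$ is square integrable at infinity, where $G$ is the
Green function. The weighted identities for a shifted Hessian of $G$, and
the idea of improving the weight in small steps, are adapted from
Hong--Li--Wang \cite[Sections~2 and~3]{HLW7}. Our observation is that,
well before their critical exponent, the Simons identity and stability
alone carry the improvement to the end.

For $n=3,4$, we replace the second part by a single integral estimate on
$M$. The monotonicity formula forces $A(\nabla|F|,\cdot)$ to be small on
average, and this improves the Kato inequality in the radial direction.
The Hardy inequality argument used for cones in \cite{Simons,Li} then
applies to $M$ itself. A De Giorgi iteration, as in
\cite{Bellettini,HLWdelta,Li}, finishes the proof. For the volume growth
in these two dimensions we keep Li's route, and claim only a shorter
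treatment. Like Li, we quote the existence of $\mu$-bubbles and the
spectral volume comparison of \cite{CLMS}. The structure theorems used in
\cite{Li} to count ends are replaced by a logarithmic cutoff.

Section~\ref{sec:curvature} collects the curvature inequalities and some
standard facts. Section~\ref{sec:high} proves case (iii).
Section~\ref{sec:growth} proves flatness under Euclidean volume growth, and
Section~\ref{sec:global} completes cases (i) and (ii). Two numerical
checks are left to Appendix~\ref{app}.

\section{Curvature estimates}\label{sec:curvature}

From now on, $F:M^n\to\C^n$, $n\ge3$, is a complete connected
$\delta$-Simons stable special Lagrangian immersion without boundary. The
tensor $h(X,Y,Z)\coloneqq\langle A(X,Y),JZ\rangle$ is symmetric and trace
free, and so is $\nabla h$ by the Codazzi equation. Let
$S\coloneqq-\Ric_g$, regarded also as an endomorphism, and let
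$\mathring S$ be its trace free part. By the Gauss equation and the
contracted Bianchi identity,
\begin{equation}\label{eq:S}
S(X,X)=|A(X,\cdot)|^2,\qquad \tr S=|A|^2,\qquad
\dv S=\tfrac12\nabla|A|^2.
\end{equation}
Let $A_i$ be the shape operator in the direction $Je_i$, for an
orthonormal frame $e_i$. The quartic term of the Simons identity
\cite{Simons,CdCK} is
$\sum_{i,j}\bigl(\langle A_i,A_j\rangle^2+|[A_i,A_j]|^2\bigr)$. By the
Gauss equation and the symmetry of $h$, it equals
$|\Ric_g|^2+|\Rm_g|^2$. Thus
\begin{equation}\label{eq:simons}
\tfrac12\Delta|A|^2=|\nabla A|^2-\Pcal|A|^2.
\end{equation}
By homogeneity, $\Pcal\le C(n)|A|^2$ and $\Pcal$ is locally Lipschitz.
Dropping the Weyl part from the orthogonal decomposition of $\Rm_g$, we
obtain
\begin{equation}\label{eq:P}
\Pcal|A|^2\ge\frac{n+1}{n(n-1)}|A|^4+\frac{n+2}{n-2}|\mathring S|^2.
\end{equation}

Let $\dK\coloneqq(n-2)/(n+1)$. We need the refined Kato inequality in a
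form that records the direction of $\nabla|A|$; compare
\cite[Lemma~5.17 and Remark~5.19]{Fox}.

\begin{lemma}\label{lem:kato}
On $\{A\ne0\}$, let
$B\coloneqq\frac14I+\frac{3(n+2)}{4(n+4)}|A|^{-2}S$. Then
\[
|\nabla A|^2\ge\bigl\langle B^{-1}\nabla|A|,\nabla|A|\bigr\rangle,
\qquad (2-\dK)I\le B^{-1}\le4I.
\]
\end{lemma}

\begin{proof}
For a tangent vector $X$, the symmetrization of $X\otimes h$ has squared
norm $\frac14|X|^2|A|^2+\frac34S(X,X)$ and trace
$\frac12h(X,\cdot,\cdot)$. Its pure trace part therefore has squared norm
$\frac6{n+4}\cdot\frac14S(X,X)$, and its trace free part $\Pi$ satisfies
$|\Pi|^2=|A|^2\langle BX,X\rangle$. Since $\nabla h$ is symmetric and trace
free, $\langle\nabla h,\Pi\rangle=|A|\langle X,\nabla|A|\rangle$. The first
assertion follows from Cauchy--Schwarz with $X=B^{-1}\nabla|A|$.

The second assertion amounts to $0\le S\le\frac n{n+2}|A|^2I$. Summing
over $i,j,k\ge2$, we have
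\[
n|A|^2-(n+2)S_{11}
=2\Bigl((n-1)\sum h_{1ij}^2-h_{111}^2\Bigr)
+\Bigl(n\sum h_{ijk}^2+(n-4)\sum h_{11i}^2\Bigr).
\]
Both terms are nonnegative, because
$h_{11l}^2\le(n-1)\sum_{j\ge2}h_{jjl}^2$ for every $l\ge1$.
\end{proof}

\begin{lemma}\label{lem:cacc}
Let $z\ge0$ be continuous on $M$ and smooth on $\{z>0\}$, and suppose that
$z\Delta z+\delta\Pcal z^2\ge q\ge0$ on $\{z>0\}$. Then
\[
\int_{\{z>0\}}q\phi^2\le\int_Mz^2|\nabla\phi|^2
\qquad\forall\,\phi\in\operatorname{Lip}_c(M).
\]
\end{lemma}

\begin{proof}
For $k>0$, the function $z_k\coloneqq(z-k)^+$ is locally Lipschitz, and
\begin{equation}\label{eq:truncation}
\int_M|\nabla(z_k\phi)|^2
=\int_Mz_k^2|\nabla\phi|^2-\int_{\{z>k\}}\phi^2z_k\Delta z.
\end{equation}
By \eqref{eq:stability},
$\int_{\{z>k\}}(qz_k/z-\delta k\Pcal z_k)\phi^2\le\int_Mz^2|\nabla\phi|^2$.
Now let $k\downarrow0$.
\end{proof}

We also use the following standard facts.
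\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:MS} By Michael--Simon \cite{MS},
$\mu(\Omega)^{(n-1)/n}\le C(n)\vol(\partial\Omega)$ for smooth
$\Omega\Subset M$, and
$\|\phi\|_{L^{2n/(n-2)}}\le C(n)\|\nabla\phi\|_{L^2}$ for
$\phi\in\operatorname{Lip}_c(M)$. In particular, intrinsic unit balls have
volume at least $c(n)>0$.
\item\label{F:FCS} By Fischer-Colbrie--Schoen \cite{FCS},
\eqref{eq:stability} holds if and only if $\Delta v+\delta\Pcal v=0$ has a
positive solution $v\in C^2(M)$. Hence stability passes to the universal
cover.
\item\label{F:CY} If $|A|$ is bounded, then $\Ric_g$ is bounded below. By
Cheng--Yau \cite{CY}, a positive harmonic function $u$ on $B^g_s(x)$ then
satisfies $|\nabla u|(x)\le C(1+s^{-1})u(x)$, with $C=C(n,\sup|A|)$.
\item\label{F:pick} If $F$ is not flat, there is a nonflat complete
connected $\delta$-Simons stable special Lagrangian immersion in $\C^n$
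with $|A|\le2$. Indeed, take $p$ with $A(p)\ne0$, let $y_j$ maximize
$(j-\dist_g(p,\cdot))|A|$, and rescale about $y_j$ so that $|A|(y_j)=1$.
Then $|A|\le2$ on intrinsic balls about $y_j$ whose radii tend to infinity.
A subsequence converges smoothly as pointed immersions, and
\eqref{eq:stability} passes to the limit.
\end{enumerate}

\section{Rigidity in dimensions five and higher}\label{sec:high}

\begin{theorem}\label{thm:high}
If $n\ge5$ and $\delta\ge(n-2)/2$, then $F$ is flat.
\end{theorem}

We may assume that $\delta=(n-2)/2$ and, by \ref{F:pick}, that $|A|$ is
bounded. By \ref{F:MS}, the Laplacian has a minimal positive Green function
$G$ with pole $o$, and $G\to0$ at infinity; see \cite[Section~2]{CCMMR}.
Thus $\int_{\{G=s\}}|\nabla G|=1$ for regular values $s$. Let
\[
f\coloneqq\log G,\qquad W\coloneqq|\nabla f|,\qquad
t_0\coloneqq\frac3{5(n-2)}.
\]
Then $\Delta f=-W^2$ on $M\setminus\{o\}$, and $W$ is bounded on $\{G<1\}$
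by \ref{F:CY}. We first prove a weighted inequality.

\begin{lemma}\label{lem:weighted}
Suppose that either $0\le t\le t_0$ and $u^2=|A|^2+W^2$, or
$t_0\le t\le1/2$ and $u=|A|$. Then, for a constant $C_0=C_0(n)$,
\begin{equation}\label{eq:weighted}
\int_MG^{1-2t}u^2W^2\eta^2\le C_0\int_MG^{1-2t}u^2|\nabla\eta|^2
\qquad\forall\,\eta\in\operatorname{Lip}_c(M\setminus\{o\}).
\end{equation}
\end{lemma}

\begin{proof}
Write $[\psi]\coloneqq\int_M\psi\,G^{1-2t}\eta^2$. For $z\in\{|A|,W\}$, let
\[
U_z\coloneqq\bigl[|\nabla z-tz\nabla f|^2\bigr],\qquad
D_z\coloneqq\int_MG^{1-2t}z^2|\nabla\eta|^2,\qquad
E_z\coloneqq D_z+\sqrt{D_z\bigl(U_z+[z^2W^2]\bigr)}.
\]
The constants in $O(\cdot)$ below depend only on $n$. For a smooth vector
field $\xi$,
\begin{equation}\label{eq:parts}
\bigl[\dv\xi+(1-2t)\langle\xi,\nabla f\rangle\bigr]
=-2\int_MG^{1-2t}\eta\langle\xi,\nabla\eta\rangle.
\end{equation}
We take $\xi=z^2\nabla f$, then $\xi=\frac12\nabla z^2$, and then use
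$\phi=zG^{1/2-t}\eta$ in \eqref{eq:stability}. This gives, in turn,
\begin{align}
\bigl[z\langle\nabla z-tz\nabla f,\nabla f\rangle\bigr]&=O(E_z),
\label{eq:orth}\\
\bigl[\tfrac12\Delta z^2\bigr]&=-t(1-2t)[z^2W^2]+O(E_z),\label{eq:lap}\\
\delta[\Pcal z^2]&\le U_z+\tfrac14[z^2W^2]+O(E_z),\label{eq:test}
\end{align}
where \eqref{eq:orth} is used in the last two lines. Set
$X\coloneqq[W^4]$, $Y\coloneqq[|A|^2W^2]$ and $Z\coloneqq[\Pcal|A|^2]$. By
\eqref{eq:orth}, $\bigl[|\nabla|A||^2\bigr]=U_{|A|}+t^2Y+O(E_{|A|})$. Hence
\eqref{eq:simons}, Lemma~\ref{lem:kato}, \eqref{eq:lap} and
\eqref{eq:test} yield
\begin{equation}\label{eq:Z}
\begin{aligned}
(2-\dK)U_{|A|}+t(1-\dK t)Y&\le Z+O(E_{|A|}),\\
\delta Z&\le U_{|A|}+\tfrac14Y+O(E_{|A|}).
\end{aligned}
\end{equation}

Suppose first that $t_0\le t\le1/2$ and $u=|A|$. The concave function
$\delta t(1-\dK t)$ is at least $27/100$ at $t=t_0$ and at least $3/8$ at
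$t=1/2$, and both numbers exceed $1/4$. Also $\delta(2-\dK)>1$. Thus
\eqref{eq:Z} gives $U_{|A|}+Y=O(E_{|A|})$, and \eqref{eq:weighted} follows
by Young's inequality.

Now suppose that $0\le t\le t_0$ and $u^2=|A|^2+W^2$. Let
$E\coloneqq E_{|A|}+E_W$ and
\[
c\coloneqq\frac{1-(n-2)t}{n-1},\qquad
T\coloneqq\nabla^2f-(c+2t)\,df\otimes df+(c+t)W^2g.
\]
The number $s=(n-1)c$ lies in $[2/5,1]$, so
$(n-1)c(1-3c)\ge s(1-3s/4)\ge1/4$. Eliminating $U_{|A|}$ from
\eqref{eq:Z}, we find $Z\le\frac{n+4}{2(n^2-10)}Y+O(E)$. For $n\ge5$,
\[
\frac{n-2}{n+2}\cdot\frac{n+4}{2(n^2-10)}\le\frac2{3(n-1)}
\le\frac83c(1-3c),
\]
the first inequality being equivalent to $n^3+5n^2-10n\ge104$. Therefore,
by \eqref{eq:P},
\begin{equation}\label{eq:S0}
[|\mathring S|^2]\le\tfrac83c(1-3c)Y+O(E).
\end{equation}

Set $\Theta\coloneqq[|T|^2]$ and $V\coloneqq[S(\nabla f,\nabla f)]$. The
tensor $T$ is trace free, and $T\nabla f=W(\nabla W-tW\nabla f)$. Hence
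$U_W\le\Theta$, and $[T(\nabla f,\nabla f)]=O(E)$ by \eqref{eq:orth}.
Bochner's formula and the definition of $T$ give
\begin{align*}
\tfrac12\Delta W^2
&=|\nabla^2f|^2-2W\langle\nabla W,\nabla f\rangle-S(\nabla f,\nabla f),\\
|\nabla^2f|^2
&=|T|^2+2(c+2t)T(\nabla f,\nabla f)+\bigl(t^2+(1+t)(c+t)\bigr)W^4.
\end{align*}
Integrating and using \eqref{eq:orth} and \eqref{eq:lap}, we obtain
\begin{equation}\label{eq:bochner}
V=\Theta+(1+t)cX+O(E).
\end{equation}
Next, by \eqref{eq:S},
\[
\dv(S\nabla f)=|A|\langle\nabla|A|,\nabla f\rangle
+\langle\mathring S,T\rangle+(c+2t)S(\nabla f,\nabla f)-(c+t)|A|^2W^2,
\]
so \eqref{eq:parts} with $\xi=S\nabla f$ and \eqref{eq:orth} give
\begin{equation}\label{eq:bianchi}
(1+c)V=cY-[\langle\mathring S,T\rangle]+O(E).
\end{equation}
Finally, $\delta\Pcal\ge\frac9{20}|A|^2$ by \eqref{eq:P}, so
\eqref{eq:test} with $z=W$ gives $\frac95Y\le X+4\Theta+O(E)$. By
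\eqref{eq:bochner},
\[
(1-3c)\Theta+\tfrac95cY\le(1+c)\Theta+cX+O(E)\le(1+c)V+O(E).
\]
Using \eqref{eq:bianchi}, then Young's inequality and \eqref{eq:S0}, we
conclude that
\[
(1-3c)\Theta+\tfrac45cY\le\bigl[|\mathring S||T|\bigr]+O(E)
\le\tfrac89(1-3c)\Theta+\tfrac34cY+O(E).
\]
Thus $\Theta+Y=O(E)$. Then $X=O(E)$ by \eqref{eq:bochner}, since $V\le Y$,
and $U_{|A|}=O(E)$ by \eqref{eq:Z}. Hence $U_{|A|}+U_W+X+Y=O(E)$, and
Young's inequality gives \eqref{eq:weighted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
For either choice of $u$, let
$\mathcal J_u(t)\coloneqq\int_{\{G<1\}}G^{1-2t}u^2W^2$, a nondecreasing
function of $t$. Since $u$ is bounded on $\{G<1\}$, the coarea formula
gives $\mathcal J_u(t)\le C\int_0^1s^{-1-2t}\,ds<\infty$ for $t<0$.

Fix $\eps>0$ with $C_0\eps^2\le1/2$. We claim that, for $t$ and $u$ as in
Lemma~\ref{lem:weighted},
\begin{equation}\label{eq:step}
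\mathcal J_u(t-\eps)<\infty\quad\Longrightarrow\quad
\mathcal J_u(t+\eps)<\infty.
\end{equation}
Let $\zeta$ be a smooth cutoff function with $\zeta=1$ on $[0,1/2]$ and
$\zeta=0$ on $[1,\infty)$. The functions $\phi_j\coloneqq1-\zeta(jG)$ have
compact support, tend to $1$, and satisfy
$|\nabla\phi_j|\le CW\mathbf1_{\{G<1/j\}}$. For $L\ge1$, let
$\eta\coloneqq\zeta(G)\min\{G^{-\eps},LG^\eps\}$. If
$\mathcal J_u(t-\eps)<\infty$, we may apply \eqref{eq:weighted} to
$\eta\phi_j$ and let $j\to\infty$. Thus \eqref{eq:weighted} holds for
$\eta$, with both sides finite. Since $|\nabla\eta|\le\eps W\eta$ on
$\{G<1/2\}$, absorption bounds $\int_{\{G<1/2\}}G^{1-2t}u^2W^2\eta^2$
independently of $L$. Letting $L\to\infty$ proves \eqref{eq:step}.

Finitely many applications of \eqref{eq:step} with $u^2=|A|^2+W^2$ give
$\mathcal J_{|A|}(t_0)\le\mathcal J_u(t_0)<\infty$. Finitely many more with
$u=|A|$ give $\mathcal J_{|A|}(1/2)=\int_{\{G<1\}}|A|^2W^2<\infty$. By
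\eqref{eq:simons} and Lemma~\ref{lem:cacc} with $z=|A|$,
\[
(\delta-1)\int_M\Pcal|A|^2\phi_j^2\le C\int_{\{G<1/j\}}|A|^2W^2
\longrightarrow0\quad\text{as }j\to\infty.
\]
Since $\delta>1$, \eqref{eq:P} gives $A\equiv0$.
\end{proof}

\section{Rigidity with Euclidean volume growth}\label{sec:growth}

In the rest of the paper, we translate $F$ so that $0\notin F(M)$, fix
$p\in M$, and write $r\coloneqq|F|$ and $d\coloneqq\dist_g(p,\cdot)$. The
tangential part of $F$ is $F^\top=r\nabla r$, and
$\nabla^2(r^2/2)=g+\langle F^\perp,A\rangle$. We no longer assume that
$|A|$ is bounded.

\begin{theorem}\label{thm:growth}
Let $n\in\{3,4\}$ and $\delta>\dK$. If $\mu(B^g_R(p))\le\Lambda R^n$ for
all $R\ge1$, then $F$ is flat.
\end{theorem}

\begin{proof}
\emph{Step 1: extrinsic volume growth.} The conclusion of this step is due
to Florit-Simon \cite{FS}; we give a short proof. For $T\ge1$, let
$\Phi(s)\coloneqq\int_Me^{-r/s-d/T}$, so that $\Phi\le CT^n$. The vector
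field $e^{-r/s-d/T}F^\top$ and its divergence are integrable, so the
divergence has integral zero. Since $\dv F^\top=n$,
\[
n\Phi(s)\le\Bigl(\frac1s+\frac1T\Bigr)\int_Mre^{-r/s-d/T}
=s\Bigl(1+\frac sT\Bigr)\Phi'(s).
\]
Thus $(1+T/s)^n\Phi(s)$ is nondecreasing in $s$, and hence at most $CT^n$.
Letting $T\to\infty$, we obtain $\int_Me^{-r/s}\le Cs^n$, and so
\begin{equation}\label{eq:extrinsic}
\mu\{r<R\}\le CR^n\qquad\forall\,R>0.
\end{equation}
By the volume bound for unit balls in \ref{F:MS}, $F$ is proper. By the
monotonicity formula,
\begin{equation}\label{eq:monotonicity}
\int_M|F^\perp|^2r^{-n-2}=\lim_{R\to\infty}R^{-n}\mu\{r<R\}<\infty.
\end{equation}

\emph{Step 2: scale invariant bounds.} Fix $\alpha$ with
$\dK<\alpha<\min\{\delta,1/2\}$, and let $w\coloneqq|A|^\alpha$ and
$N\coloneqq B^{-1}-(2-\alpha)I$. By \eqref{eq:simons} and
Lemma~\ref{lem:kato}, on $\{w>0\}$,
\begin{equation}\label{eq:w}
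w\Delta w+\alpha\Pcal w^2\ge\alpha^{-1}\langle N\nabla w,\nabla w\rangle,
\qquad N\ge(\alpha-\dK)I.
\end{equation}
Lemma~\ref{lem:cacc} shows that $w\in W^{1,2}_{\rm loc}(M)$ and that
\begin{equation}\label{eq:cacc-w}
\int_{\{w>0\}}\Bigl(\alpha^{-1}\langle N\nabla w,\nabla w\rangle
+(\delta-\alpha)\Pcal w^2\Bigr)\phi^2\le\int_Mw^2|\nabla\phi|^2.
\end{equation}
As in \cite{SSY}, take $\phi=\eta^{1+\alpha}$, where $\eta$ is a linear
cutoff between $r=R$ and $r=2R$. By \eqref{eq:P}, Young's inequality and
\eqref{eq:extrinsic},
\begin{equation}\label{eq:ssy}
\int_{\{r<R\}}\bigl(|A|^{2+2\alpha}+|\nabla w|^2\bigr)
\le C\int_M|\nabla\eta|^{2+2\alpha}\le CR^{n-2-2\alpha}
\qquad\forall\,R>0.
\end{equation}

Let $\sigma\coloneqq(n-2)/2-\alpha>0$. Since
$\alpha(2+\alpha)-\sigma^2=n\alpha-(n-2)^2/4>0$, we can fix $\eps>0$ with
\begin{equation}\label{eq:gap}
(2+\alpha)(\alpha-2\eps)>(\sigma+\eps)^2.
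\end{equation}
For $R>0$, define
\begin{gather*}
\chi\coloneqq\min\{r/R,R/r\}^\eps,\qquad
dm_R\coloneqq\chi^2r^{-n}\,d\mu,\\
a\coloneqq r|A|,\qquad b\coloneqq|F^\perp|/r\le1,\qquad
\gamma\coloneqq|A(F^\top,\cdot)|\le a.
\end{gather*}
Summing \eqref{eq:extrinsic} and \eqref{eq:ssy} over dyadic annuli, we
obtain, with $C$ independent of $R$,
\begin{equation}\label{eq:uniform}
\int_M\bigl(1+a^{2+2\alpha}+r^{2+2\alpha}|\nabla w|^2\bigr)\,dm_R\le C.
\end{equation}
This bound justifies the use of noncompactly supported test functions in
the next step: we cut them off between $r=L$ and $r=2L$, and let
$L\to\infty$ by dominated convergence.

\emph{Step 3: decay of the curvature in the mean.} Here $o(1)$ refers to
$R\to\infty$. By \eqref{eq:monotonicity} and dominated convergence,
$\int b^2\,dm_R=o(1)$. From $\nabla^\perp_XF^\perp=-A(F^\top,X)$ and the
Codazzi equation,
\[
\bigl|\tfrac12\nabla|F^\perp|^2\bigr|\le rab,\qquad
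\tfrac12\Delta|F^\perp|^2=\gamma^2-|\langle F^\perp,A\rangle|^2
\ge\gamma^2-a^2b^2.
\]
We multiply by $\chi^2r^{-n}$ and integrate by parts. By H\"older's
inequality and \eqref{eq:uniform},
\begin{equation}\label{eq:radial}
\int_M\gamma^2\,dm_R\le C\int_M(a^2b^2+ab)\,dm_R=o(1).
\end{equation}

On $\{w>0\}$, let $\xi\coloneqq-\alpha w\nabla\log r$; on a cone, this is
the radial part of $\nabla w$. Since $B^{-1}-4I=B^{-1}(I-4B)$ and
$|S\nabla r|\le|A|\,|A(\nabla r,\cdot)|$,
\[
|N\xi-(2+\alpha)\xi|\le C\frac{|S\xi|}{|A|^2}
\le C\,\frac wr\,\frac\gamma a\le Cr^{-1-\alpha}\gamma^\alpha.
\]
Because $N\ge0$, it follows that
\begin{align*}
\alpha^{-1}\langle N\nabla w,\nabla w\rangle
&\ge\alpha^{-1}\langle N\xi,2\nabla w-\xi\rangle\\
&\ge(2+\alpha)\Bigl(-\langle\nabla w^2,\nabla\log r\rangle
-\alpha\frac{w^2}{r^2}\Bigr)
-\frac{C\gamma^\alpha}{r^{1+\alpha}}\Bigl(|\nabla w|+\frac wr\Bigr).
\end{align*}
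We insert this into \eqref{eq:cacc-w} with $\phi=r^{-\sigma}\chi$, and set
$\mathcal I\coloneqq\int_Mw^2\phi^2r^{-2}=\int_Ma^{2\alpha}\,dm_R$. The
last term contributes
$C\int\gamma^\alpha(r^{1+\alpha}|\nabla w|+a^\alpha)\,dm_R$, which is
$o(1)$ by \eqref{eq:uniform} and \eqref{eq:radial}. Since
$\Delta\log r\ge(n-2)r^{-2}$ and $|\nabla\phi|\le(\sigma+\eps)\phi/r$,
\[
-\int_M\phi^2\langle\nabla w^2,\nabla\log r\rangle
=\int_Mw^2\dv(\phi^2\nabla\log r)\ge(2\alpha-2\eps)\mathcal I.
\]
Therefore
$(2+\alpha)(\alpha-2\eps)\mathcal I\le(\sigma+\eps)^2\mathcal I+o(1)$, and
by \eqref{eq:gap},
\begin{equation}\label{eq:small}
R^{2\alpha-n}\int_{\{r<R\}}w^2\le\mathcal I=o(1).
\end{equation}

\emph{Step 4: De Giorgi iteration.} Replace $F$ by $F/R$. For $1\le k\le2$,
let $w_k\coloneqq(w-k)^+$, and fix $\delta'\in(\alpha,\delta)$. Where
$\alpha w>\delta'w_k>0$, both $w$ and $\Pcal$ are bounded by a constant
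independent of $R$ and $k$. Hence
$\alpha\Pcal ww_k\le\delta'\Pcal w_k^2+C\mathbf1_{\{w>k\}}$. By
\eqref{eq:truncation}, \eqref{eq:w} and \eqref{eq:stability},
\[
\Bigl(1-\frac{\delta'}\delta\Bigr)\int_M|\nabla(w_k\eta)|^2
\le\int_{\{w>k\}}\bigl(C\eta^2+w_k^2|\nabla\eta|^2\bigr)
\qquad\forall\,\eta\in\operatorname{Lip}_c(M).
\]
Let $k_j\coloneqq2-2^{-j}$, $r_j\coloneqq\frac12+2^{-j-1}$ and
$y_j\coloneqq\int_{\{r<r_j\}}w_{k_j}^2$. The set $\{w>k_{j+1},\,r<r_j\}$
has measure at most $4^{j+1}y_j$. Take $k=k_{j+1}$, and let $\eta$ be a
linear cutoff between $r_{j+1}$ and $r_j$. By H\"older's inequality and
\ref{F:MS},
\[
y_{j+1}\le C(4^{j+1}y_j)^{2/n}\int_M|\nabla(w_k\eta)|^2
\le C\,16^jy_j^{1+2/n},
\]
with $C$ independent of $R$. Thus $y_j\to0$ if $y_0$ is sufficiently small,
which by \eqref{eq:small} holds for all large $R$. Then $w\le2$ on
$\{r<1/2\}$. In the original scale, $|A|\le2^{1/\alpha}/R$ on $\{r<R/2\}$
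for all large $R$, so $A\equiv0$.
\end{proof}

\section{Global geometry in dimensions three and four}\label{sec:global}

It remains to verify the hypothesis of Theorem~\ref{thm:growth}. We use the
method of \cite{CLaniso,CLMS}, together with Li's choice \cite{Li} of a
conformal exponent less than one when $n=4$. We quote two results.
\begin{enumerate}[label=\textup{(F\arabic*)},start=5]
\item\label{F:bubble} (Existence of Gromov's $\mu$-bubbles
\cite[Proposition~12]{CLsoap}, \cite[Proposition~2.1]{Zhu}.) Let
$\Omega_-\Subset E_0\Subset\Omega_+$ be smooth relatively compact open
subsets of a Riemannian manifold of dimension at most seven, and let
$\omega$ be a smooth positive function. Let $h_0$ be smooth on
$\Omega_+\setminus\overline{\Omega_-}$, tending to $+\infty$ at
$\partial\Omega_-$ and to $-\infty$ at $\partial\Omega_+$. Then
$\int_{\partial E}\omega-\int(\mathbf1_E-\mathbf1_{E_0})h_0\omega$ has a
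smooth minimizer among the sets with $\Omega_-\Subset E\Subset\Omega_+$.
\item\label{F:bishop} (Spectral volume comparison \cite[Theorem~5.1]{CLMS},
\cite[Theorem~1 and Remark~1]{AX}.) Let $\Sigma^3$ be closed and connected,
and let $\lambda_\Sigma$ be the least eigenvalue of $\Ric_\Sigma$. If
$\ell>0$ and
$\int_\Sigma(2|\nabla\phi|^2+\lambda_\Sigma\phi^2)\ge2\ell\int_\Sigma\phi^2$
for all smooth $\phi$, then $\vol(\Sigma)\le2\pi^2\ell^{-3/2}$.
\end{enumerate}
For an orthonormal basis $e_1,\dots,e_n$ with sectional curvatures
$K_{ij}$, we write
\[
\BiRic\coloneqq\Ric(e_1,e_1)+\Ric(e_2,e_2)-K_{12},\qquad
\tau\coloneqq A(e_1,e_1)+A(e_2,e_2).
\]
Both depend only on the plane spanned by $e_1$ and $e_2$.

\begin{proposition}\label{prop:volume}
Suppose that $n=3$ and $\delta>1/4$, or that $n=4$ and $\delta\ge7/12$. If
$\dim H^1_c(M;\R)<\infty$, then $\mu(B^g_R(p))\le\Lambda R^n$ for some
$\Lambda$ and all $R\ge1$.
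\end{proposition}

\begin{proof}
Take
\[
(\beta,k)\coloneqq\Bigl(1,\frac3{4\delta}\Bigr)\quad(n=3),\qquad
(\beta,k)\coloneqq\Bigl(\frac67,\frac{179}{90}\Bigr)\quad(n=4).
\]
Let $\widetilde g\coloneqq r^{-2\beta}g$, $m\coloneqq\beta(n-2)/2$ and
$u\coloneqq r^mv$, with $v$ from \ref{F:FCS}. The conformal change formulas
give
\begin{gather*}
-r^{2-2\beta}\,\widetilde\Delta u/u=\delta r^2\Pcal-mn+m(m+2)|\nabla r|^2,\\
r^{2-2\beta}\widetilde K_{ij}=r^2K_{ij}+\Psi_{ii}+\Psi_{jj},
\end{gather*}
where
\[
\Psi\coloneqq\beta\bigl(g+\langle F^\perp,A\rangle\bigr)
-\beta(2-\beta)\,dr\otimes dr-\tfrac12\beta^2|\nabla r|^2g.
\]
Hence
$r^{2-2\beta}\widetilde{\BiRic}=r^2\BiRic+2\tr\Psi+(n-3)(\Psi_{11}+\Psi_{22})$.
We claim that, on every tangent two-plane,
\begin{equation}\label{eq:biric}
\mathcal B\coloneqq r^{2-2\beta}
\Bigl(\widetilde{\BiRic}-k\frac{\widetilde\Delta u}u\Bigr)\ge q\coloneqq
\begin{cases}
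1-k/4,&n=3,\\
\beta(2-\beta)(2-k)=8/735,&n=4.
\end{cases}
\end{equation}
For $n=3$, we have $\BiRic=-|A|^2/2$ and $\Pcal\ge2|A|^2/3$, so
\[
\mathcal B=r^2\bigl(\tfrac34\Pcal-\tfrac12|A|^2\bigr)
+(1-k/4)(6-5|\nabla r|^2)\ge q.
\]
For $n=4$, we use $dr(e_1)^2+dr(e_2)^2\le|\nabla r|^2=1-|F^\perp|^2/r^2$
to obtain
\begin{align*}
\mathcal B&\ge q+r^2(k\delta\Pcal+\BiRic)+\beta\langle F^\perp,\tau\rangle
+\beta\bigl(2+(2-k)(2+\beta)\bigr)\frac{|F^\perp|^2}{r^2}\\
&\ge q+r^2\Bigl(k\delta\Pcal+\BiRic-\frac\beta8|\tau|^2\Bigr).
\end{align*}
Since $k\delta\ge29/25$ and $\beta/8=3/28$, Lemma~\ref{lem:four} gives
\eqref{eq:biric}.

There is $\vartheta>0$ such that
\begin{equation}\label{eq:theta}
\frac{6-n}4H^2+Hy+\frac{y^2}k\ge\vartheta(H+y)^2\quad\forall\,H,y\in\R,
\qquad 4\vartheta q>(1-\beta)^2.
\end{equation}
Indeed, for $n=3$ the quadratic form is positive definite because $k<3$.
For $n=4$ we take $\vartheta=1/2$, using $k<2$ and $16/735>1/49$. We can
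therefore fix $\eps>0$ with
\begin{equation}\label{eq:eps}
q+\vartheta f^2-(1-\beta)|f|\ge4\eps(1+f^2)\qquad\forall\,f\in\R.
\end{equation}
Choose a smooth function $\rho$ with $d+r(p)\le\rho\le d+r(p)+1$ and
$|\nabla\rho|\le2$; then $r\le\rho$. Let $L\coloneqq e^{\pi/\eps}$, and let
$R$ be large, with $R$ and $LR$ regular values of $\rho$. After a $C^2$
approximation on $\{\rho\le LR\}$, we may assume that $u$ is smooth and
that $\mathcal B\ge q-\eps$ there. On $\{R<\rho<LR\}$, set
\[
f\coloneqq\cot\bigl(\eps\log(\rho/R)\bigr),\qquad h_0\coloneqq r^{\beta-1}f.
\]
Then $r^{2-2\beta}|\widetilde\nabla h_0|\le(1-\beta)|f|+2\eps(1+f^2)$, so
by \eqref{eq:eps},
\begin{equation}\label{eq:positive}
\widetilde{\BiRic}-k\frac{\widetilde\Delta u}u+\vartheta h_0^2
-|\widetilde\nabla h_0|\ge\eps r^{2\beta-2}\ge\eps(LR)^{2\beta-2}.
\end{equation}

Let $E$ be given by \ref{F:bubble} in $(M,\widetilde g)$, with
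$\omega=u^k$, $\Omega_-=\{\rho<R\}$ and $\Omega_+=\{\rho<LR\}$. Let
$\Sigma$ be a component of $\partial E$. In this paragraph all quantities
refer to $\widetilde g$. Denote by $\nu$, $\II$ and $H$ the outer normal,
second fundamental form and mean curvature of $\Sigma$, and let
$y\coloneqq k\,\nu(\log u)$. The first variation gives $H+y=h_0$, and the
second gives
\[
\int_\Sigma u^k|\nabla_\Sigma\psi|^2\ge\int_\Sigma u^k
\bigl(|\II|^2+\widetilde{\Ric}(\nu,\nu)
-k\widetilde\nabla^2\log u(\nu,\nu)+\nu(h_0)\bigr)\psi^2.
\]
Here
\[
-k\widetilde\nabla^2\log u(\nu,\nu)=-k\frac{\widetilde\Delta u}u
+Hy+\frac{y^2}k+k|\nabla_\Sigma\log u|^2+k\Delta_\Sigma\log u.
\]
If $e\in T\Sigma$ is a unit eigenvector for the least eigenvalue
$\lambda_\Sigma$ of $\Ric_\Sigma$, the Gauss equation gives
\begin{align*}
|\II|^2+\widetilde{\Ric}(\nu,\nu)-\widetilde{\BiRic}(\nu,e)+\lambda_\Sigma
&=|\II|^2-|\II(e,\cdot)|^2+H\,\II(e,e)\\
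&\ge\frac{(H-\II(e,e))^2}{n-2}+H\,\II(e,e)\ge\frac{6-n}4H^2.
\end{align*}
We substitute $\psi=u^{-k/2}\phi$, integrate the term $\Delta_\Sigma\log u$
by parts, and use \eqref{eq:theta} and \eqref{eq:positive}. The result is
\begin{align*}
\int_\Sigma\bigl(\eps(LR)^{2\beta-2}-\lambda_\Sigma\bigr)\phi^2
&\le\int_\Sigma|\nabla_\Sigma\phi|^2
+k\phi\langle\nabla_\Sigma\phi,\nabla_\Sigma\log u\rangle
-\frac{k(4-k)}4\phi^2|\nabla_\Sigma\log u|^2\\
&\le\frac4{4-k}\int_\Sigma|\nabla_\Sigma\phi|^2.
\end{align*}
For $n=3$, take $\phi=1$ and apply Gauss--Bonnet. For $n=4$, apply
\ref{F:bishop}, noting that $4/(4-k)<2$. In both cases
$\vol_{\widetilde g}(\Sigma)\le CR^{(n-1)(1-\beta)}$. Since $r\le LR$ on
$\Sigma$, it follows that $\vol_g(\Sigma)\le CR^{n-1}$, with $C$
independent of $R$.

Let $\Omega$ be the component of $E$ containing $p$, with the bounded
components of its complement filled in. Then
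$\Omega\supset B^g_{R-r(p)-1}(p)$, and the components
$\Sigma_1,\dots,\Sigma_l$ of $\partial\Omega$ are components of
$\partial E$. Let $\theta_i$ be the closed one form, supported in an inner
collar of $\Sigma_i$, which is the differential of a function rising from
$0$ to $1$ inward across the collar. If $\sum a_i\theta_i=d\zeta$ with
$\zeta$ compactly supported, then $\zeta$ vanishes outside $\Omega$ and is
constant on $\Omega$ minus the collars, so $a_1=\dots=a_l$. Thus
$l\le1+\dim H^1_c(M;\R)$. Hence $\vol_g(\partial\Omega)\le CR^{n-1}$, and
$\mu(\Omega)\le CR^n$ by \ref{F:MS}. By Sard's theorem this holds for
almost every large $R$, which proves the proposition.
\end{proof}

We next remove the topological assumption in case (i). We use the harmonic
function method of \cite{CSZ,LW}. The Ricci curvature inequality, and the
use of the Cartan--Hadamard theorem in its equality case, are from
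\cite{Li}.

\begin{lemma}\label{lem:ends}
In case \textup{(i)} of Theorem~\ref{thm:main}, suppose that $M$ is simply
connected and $|A|$ is bounded. Then $H^1_c(M;\R)=0$.
\end{lemma}

\begin{proof}
Let $\kappa\coloneqq(n-2)/(n-1)$. For a unit vector $e$ at a point where
$A\ne0$, set $x\coloneqq S(e,e)/|A|^2$. Then
$|\mathring S|^2\ge\frac n{n-1}(x-\frac1n)^2|A|^4$, so by \eqref{eq:P},
\[
\frac{\Pcal}{|A|^2}\ge
\begin{cases}
(3\sqrt5-5)x+\frac{15}2\bigl(x-\frac1{\sqrt5}\bigr)^2,&n=3,\\[1mm]
4x^2-2x+\frac23>\frac87x,&n=4.
\end{cases}
\]
Hence, at every point and for every unit vector $e$,
\begin{equation}\label{eq:ricci}
\delta\Pcal\ge\kappa S(e,e).
\end{equation}
If equality holds for some $e$, then all sectional curvatures at that point
are nonpositive. Indeed, either $A=0$, or $n=3$ and the largest eigenvalue
of $S$ is $|A|^2/\sqrt5$. In the latter case the plane with unit normal
$e'$ has curvature $S(e',e')-|A|^2/2<0$.

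Suppose that $M$ has at least two ends. Choose a smooth $\chi:M\to[0,1]$
which, outside a compact set, equals $1$ on one unbounded component and $0$
on the others. Minimizing the Dirichlet energy and using \ref{F:MS}, we
find a harmonic function $u:M\to[0,1]$ with $u-\chi\in L^{2n/(n-2)}(M)$. By
\ref{F:CY}, $|\nabla u|\le Cu(1-u)$. Together with the volume bound for
unit balls, this forces $u-\chi\to0$ at infinity. Thus $u$ is nonconstant,
$u:M\to(0,1)$ is proper, and $\int_{\{u=s\}}|\nabla u|$ does not depend on
the regular value $s$.

Let $z\coloneqq|\nabla u|^\kappa$ and $e\coloneqq\nabla u/|\nabla u|$.
Bochner's formula and the inequality
$|\nabla^2u|^2\ge\frac n{n-1}|\nabla|\nabla u||^2$ give
$\Delta z\ge-\kappa S(e,e)z$ on $\{z>0\}$. Since $2\kappa\ge1$, we also
have $z^2\le Cu(1-u)$. By Lemma~\ref{lem:cacc} and the coarea formula, for
$\varphi\in\operatorname{Lip}_c(0,1)$,
\[
\int_{\{z>0\}}\bigl(\delta\Pcal-\kappa S(e,e)\bigr)z^2\varphi(u)^2
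\le C\int_0^1s(1-s)\varphi'(s)^2\,ds.
\]
The right side tends to zero along logarithmic cutoffs $\varphi\uparrow1$.
Therefore equality holds in \eqref{eq:ricci} on $\{\nabla u\ne0\}$, which is
dense by unique continuation. So $M$ has nonpositive curvature, and it is
diffeomorphic to $\R^n$ by the Cartan--Hadamard theorem, a contradiction.

Thus $M$ has one end. A compactly supported closed one form on $M$ is the
differential of a function, and this function is constant outside a compact
set. Hence $H^1_c(M;\R)=0$.
\end{proof}

We now prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (iii) is Theorem~\ref{thm:high}. In case (i), by \ref{F:pick} and
\ref{F:FCS}, we may assume that $|A|$ is bounded and $M$ is simply
connected; then $H^1_c(M;\R)=0$ by Lemma~\ref{lem:ends}. Thus
Proposition~\ref{prop:volume} applies in both (i) and (ii). Since $\dK=1/4$
for $n=3$ and $\dK=2/5$ for $n=4$, we have $\delta>\dK$, and $F$ is flat by
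Theorem~\ref{thm:growth}.
\end{proof}

\appendix

\section{Coefficient calculations}\label{app}

We first compare the coefficient in Theorem~\ref{thm:main} with $D_n$. By
its definition in \cite[Appendix~A]{Li}, $D_n$ is at least the infimum of a
family of numbers
\[
\frac{(1+\theta/a_n)^2}{Q_n}
\Bigl(\frac{n(n-1)\lambda_n}{(n+1)B_\theta^2}+I_n\Bigr),
\]
in which $a_n>0$, $0<Q_n\le1$, $I_n\ge0$ and
$0<B_\theta\le\theta<\frac\pi2\sqrt{(n+2)/n}$. Here $\lambda_n$ is the first
Dirichlet eigenvalue of the unit ball of $\R^n$. Comparison with the
circumscribed cube gives $\lambda_n\ge n\pi^2/4$, so
\[
D_n\ge\frac{n^3(n-1)}{(n+1)(n+2)}\ge\frac n2\qquad(n\ge3).
\]
Thus $\delta>D_n$ implies condition (i) or (iii) of
Theorem~\ref{thm:main}.

The following inequality, a variant of one in \cite[Appendix~A]{Li}, was
used in Proposition~\ref{prop:volume}.

\begin{lemma}\label{lem:four}
If $n=4$, then $\frac{29}{25}\Pcal+\BiRic\ge\frac3{28}|\tau|^2$.
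\end{lemma}

\begin{proof}
By homogeneity, we may assume $|A|^2=2$. Let $i$ range over $\{1,2\}$ and
$j$ over $\{3,4\}$, and set $x\coloneqq-K_{12}$,
$y\coloneqq-\sum_{i,j}K_{ij}$ and $z\coloneqq-K_{34}$. Then $x+y+z=1$ and
$\BiRic=-x-y$. Since $\sum_jA(e_j,e_j)=-\tau$, the Gauss equation and the
symmetry of $h$ give
\[
y=|\tau|^2+\sum_{i,j}|A(e_i,e_j)|^2
\ge|\tau|^2+\sum_{i,j}\bigl(h_{iij}^2+h_{ijj}^2\bigr)\ge\tfrac32|\tau|^2.
\]
By Cauchy--Schwarz, $|\Rm_g|^2\ge4x^2+y^2+4z^2$ and
$|\Ric_g|^2\ge\frac12(2x+y)^2+\frac12(2z+y)^2$. Adding these, we find
$\Pcal\ge3x^2+3z^2+y$. With
$s\coloneqq\frac{29}{25}-\frac{15}{14}=\frac{31}{350}$, it follows that
\begin{align*}
\tfrac{29}{25}\Pcal+\BiRic-\tfrac3{28}|\tau|^2
&\ge\tfrac{87}{25}(x^2+z^2)-x+s(1-x-z)\\
&\ge s-\tfrac{25}{348}\bigl((1+s)^2+s^2\bigr).
\end{align*}
Since $0.088<s<0.09$, the last expression exceeds $0.088-0.086>0$.
\end{proof}

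\section*{On the use of AI}

This paper was written by an AI system. No step of the proof relies on a
machine computation.

\end{document}
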